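\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the invariance of Gibbs measures for Hamiltonian equations on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cacciafesta and de Suzzoni: the equation
$$\partial_t u=J(-\Delta u+V'(|u|^2)u)$$
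on the real line has a random global weak solution whose law at time $t$ is non-trivial and independent of $t$. When the mass is conserved, this law can be taken to be the Gibbs measure. We never approximate the measure. Instead we replace $J$ by operators of finite rank, whose flows preserve the infinite volume Gibbs measure exactly. The tools are the Cameron--Martin formula, Liouville's theorem and Kolmogorov's tightness criterion.
\end{abstract}

\tableofcontents

\section{Introduction and setting}

\subsection{Introduction}

We give a short proof of the main theorem of Cacciafesta and de Suzzoni \cite{CdS} on invariant measures for Hamiltonian equations on $\R$.

The equations in question are
\begin{equation}\label{eq}
\partial_t u=J\big(-\Delta u+V'(|u|^2)u\big),\qquad (t,x)\in\R^2,
\end{equation}
where $u$ is real or complex valued, $J$ is a local skew-symmetric operator and $V\geq0$. The choices $J=i$ and $J=\partial_x$ give nonlinear Schr\"odinger and generalized Korteweg--de Vries equations. The Hamiltonian and the mass are
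$$
H(u)=\frac12\int|\partial_xu|^2+\frac12\int V(|u|^2),\qquad M(u)=\frac12\int|u|^2,
$$
and the Gibbs measure is formally $e^{-H(u)-M(u)}du$.

On the circle, the subject goes back to Lebowitz, Rose and Speer \cite{LRS} and to Bourgain \cite{B94}. On the line, the samples of the measure do not decay, and strong forms of invariance are known for particular equations. Bourgain \cite{B00} treated the cubic Schr\"odinger equation, Bringmann and Staffilani \cite{BS} the powers between $3$ and $5$, and Forlano, Killip and Visan \cite{FKV} the modified KdV equation. If one gives up uniqueness, many more equations can be reached by the compactness method of Albeverio and Cruzeiro \cite{AC}, which Burq, Thomann and Tzvetkov \cite{BTT} adapted to dispersive equations. It is applied in \cite{CdS} on the line and in \cite{BL} on the plane, in both cases through periodic problems of growing period. Ammari, Farhat and Sohinger \cite{AFS} give an abstract alternative, which obtains solutions from the statistical Liouville equation by a superposition principle.

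We prove the following statement, which contains \cite[Theorem 1]{CdS}.

\begin{theo}\label{th1}
Under Assumptions \ref{aV} and \ref{aJ} below, there are a translation invariant probability measure $\rho$ on continuous functions on $\R$ and a random continuous function $X$ on $\R^2$ such that
\begin{itemize}
\item $X(t)$ has law $\rho$ for every $t\in\R$;
\item almost surely, $X$ solves \eqref{eq} in the sense of distributions;
\item $\rho$-almost every $u$ is locally $s$-H\"older continuous for all $s<\frac12$, and the law of $u(x)$ is absolutely continuous and does not depend on $x$.
\end{itemize}
If \eqref{eq} conserves the mass, as it does for $J=i$ and $J=\partial_x$, then $\rho$ can be taken to be the Gibbs measure $e^{-H-M}du$.
\end{theo}

\begin{remark}
In particular $X$ takes values in $C(\R,\cD')$. The measure is non-trivial, and $X(t)\notin L^2$ almost surely. Indeed, by translation invariance,
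$$
\rho(L^2)\leq\liminf_{n\to\infty}\rho\Big(\int_n^{n+1}|u|^2<\eps\Big)=\rho\Big(\int_0^1|u|^2<\eps\Big),
$$
and this tends to $0$ with $\eps$ because $u(0)\neq0$ almost surely.
\end{remark}

\begin{remark}
In \cite{CdS} the conservation of mass is said to follow from the assumptions on $J$ and $V$. This is not so for every $J$, and without it $e^{-H-M}du$ need not be invariant (Remark \ref{counter}). The three assertions above nevertheless hold for every $J$. When the mass is not conserved we use the Gibbs measure $e^{-H}du$, which exists for instance if $V\to\infty$. For the few remaining potentials, random time-independent solutions suffice.
\end{remark}

The proof in \cite{CdS} puts the equation on a circle of length $2\pi L$ and truncates both the frequencies and the nonlinearity. This changes the invariant measure. Most of the work then goes into bounding the new measures uniformly in $L$ and proving that they converge, by way of three intermediate families of measures and several cut-offs tuned to each other. These steps all disappear if the measure is left unchanged. The heart of Theorem \ref{th1} is the following result, where $\rho_W$ is the Gibbs measure of the energy $\int\frac12|\partial_xu|^2+W(u)$. Confining potentials and $\rho_W$ are defined in the next subsection.

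\begin{theo}\label{th2}
Let $J$ satisfy Assumption \ref{aJ} and let $W$ be a confining potential. There is a random continuous function $X$ on $\R^2$ such that $X(t)$ has law $\rho_W$ for every $t$ and, almost surely,
\begin{equation}\label{eqW}
\partial_tX=J\big(-\Delta X+\nabla W(X)\big)
\end{equation}
in the sense of distributions.
\end{theo}

To prove it, we replace $J$ by a skew-symmetric operator whose range $G$ is a finite dimensional space of test functions. The equation then moves $u$ only within the affine space $u+G$. There it is a Hamiltonian ODE, whose Hamiltonian is the difference $E_u(h)$ between the energies of $u+h$ and $u$. This difference is finite although both energies are infinite. The measure $\rho_W$ is a superposition of the measures $e^{-E_u(h)}dh$, so by Liouville's theorem the flow preserves $\rho_W$ itself. All the approximate solutions therefore have the same law at all times, and two moment bounds for this single measure are the only probabilistic estimates we need. They give tightness for locally uniform convergence, a topology in which the nonlinearity is continuous.

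These flows are a continuum analogue of the partial dynamics of Lanford, Lebowitz and Lieb \cite{LLL}, who freeze the oscillators of a lattice outside a box and so preserve the Gibbs state. Describing a Gibbs measure by its behaviour under shifts is also a known idea: see \cite{AKR} for lattices and \cite{BDV} for the infinitesimal version on the line. The scheme of deducing tightness from stationarity is that of \cite{AC,BTT}.

The next subsection fixes the assumptions and gives the properties of $\rho_W$. Section \ref{s2} reduces Theorem \ref{th2} to an invariance statement and an approximation statement. Section \ref{s3} proves both and deduces Theorem \ref{th1}. The appendix is needed only for the last sentence of Theorem \ref{th1}, and only when $J$ is not a combination of $i$ and $\partial_x$.

\subsection{Assumptions and notations}

Functions take values in $\K=\R$ or $\C$, regarded as a Euclidean space with $z\cdot w=\operatorname{Re}(z\bar w)$. We write $\an{f,g}=\int f\cdot g\,dx$ and $\cD=C_c^\infty(\R,\K)$. The spaces $\cC=C(\R,\K)$ and $C(\R^2,\K)$ carry the topology of locally uniform convergence.

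\paragraph{Assumptions on the equation.} The following are implied by Assumptions 1 and 2 of \cite{CdS}.

\begin{assum}\label{aV}
The function $V$ is $C^2$ and non-negative on $[0,\infty)$, and $V$ and $V'$ grow at most polynomially.
\end{assum}

\begin{assum}\label{aJ}
The operator $J:\cD\to\cD$ is $\K$-linear and skew-symmetric, and it does not enlarge supports. There is an integer $\kappa\geq0$ such that $\|J\phi\|_{H^k}\leq C_k\|\phi\|_{H^{k+\kappa}}$ for all integers $k\geq0$.
\end{assum}

The operator $J$ acts on distributions by $\an{Jf,\phi}=-\an{f,J\phi}$. We say that \eqref{eq} \emph{conserves the mass} if the derivative of $M$ along its vector field vanishes, that is, if
\begin{equation}\label{mass}
\an{Ju,\,-u''+V'(|u|^2)u}=0\qquad\text{for all }u\in\cD.
\end{equation}

\paragraph{Gibbs measures and Feynman--Kac.} Let $W:\K\to[0,\infty)$ be a $C^2$ function such that $W$ and $\nabla W$ grow at most polynomially. Let $\lambda$ be the bottom of the spectrum of $A=-\frac12\Delta_z+W$ on $L^2(\K)$. We call $W$ \emph{confining} if
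$$\lambda<\liminf_{|z|\to\infty}W(z).$$
This is automatic if $W\to\infty$. For confining $W$ it is classical that $\lambda$ is a simple eigenvalue, that its normalized eigenfunction $\Omega$ can be taken positive, and that $e^{\eps|z|}\Omega\in L^2$ for some $\eps>0$; see \cite[Section XIII.12]{RS} and \cite{Ag}.

Let $\omega_{a,b}$ be the measure on $C([a,b],\K)$ under which $u$ is a standard Brownian motion whose starting point $u(a)$ is distributed according to Lebesgue measure. The Gibbs measure $\rho_W$, also called the $P(\phi)_1$ process \cite[Section 6]{Si}, is the probability measure on $\cC$ whose restriction to each interval $[a,b]$ is
\begin{equation}\label{FK}
\Omega(u(a))\,\Omega(u(b))\,\exp\Big(-\int_a^b\big(W(u(x))-\lambda\big)dx\Big)\,d\omega_{a,b}(u).
\end{equation}
By the Feynman--Kac formula and the identity $e^{-y(A-\lambda)}\Omega=\Omega$, these restrictions are consistent and $u(x)$ has law $\Omega(z)^2dz$. By \eqref{FK}, $\rho_W$ is translation invariant and its paths, like Brownian paths, are locally $s$-H\"older for all $s<\frac12$. So $\rho_W$ has the properties in the third assertion of Theorem \ref{th1}.

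We shall use the potentials
$$W_0(z)=\tfrac12V(|z|^2),\qquad W_1(z)=\tfrac12V(|z|^2)+\tfrac12|z|^2.$$
The second is always confining, and $\rho_{W_1}$ is what we mean by $e^{-H-M}du$. It is the limit as $R\to\infty$ of the Ornstein--Uhlenbeck measure weighted by $\exp(-\frac12\int_{-R}^RV(|u|^2))$ and normalized \cite[Theorems 6.7 and 6.9]{Si}. Up to the choice of temperature, this is how the measure is introduced in \cite{CdS}. Any inverse temperature $\beta$ reduces to $\beta=1$ on replacing $u$ by $\sqrt\beta\,u$ and $V(r)$ by $\beta V(r/\beta)$.

\paragraph{Some properties of the measure.} For $u\in\cC$ and $g,h\in\cD$, set
\begin{align*}
\ell(u,g)&=\int\big(-u\cdot g''+\nabla W(u)\cdot g\big)dx,\qquad\quad |g|_*=\|g\|_{L^1}+\|g''\|_{L^1},\\
E_u(h)&=\int\big(-u\cdot h''+\tfrac12|h'|^2+W(u+h)-W(u)\big)dx.
\end{align*}
The derivative of $E_u$ at $h$ in the direction $g$ is $\ell(u+h,g)$.

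\begin{lemma}\label{lem}
Let $W$ be confining, $\rho=\rho_W$ and $1\leq p<\infty$. Then
\begin{align}
\|\ell(u,g)\|_{L^p(\rho)}&\leq C_p|g|_* &&\text{for }g\in\cD,\label{ell}\\
\|u(x)-u(y)\|_{L^p(\rho)}&\leq C_p|x-y|^{1/2} &&\text{for }|x-y|\leq1.\label{inc}
\end{align}
Moreover, for every $h\in\cD$ and every Borel function $F\geq0$ on $\cC$,
\begin{equation}\label{CM}
\int F(u)\,d\rho(u)=\int F(u+h)\,e^{-E_u(h)}\,d\rho(u).
\end{equation}
\end{lemma}

\begin{proof}
The measure $\Omega^2dz$ has moments of all orders, so the $L^p(\rho)$ norms of $u(x)$ and $\nabla W(u(x))$ are finite and independent of $x$. Minkowski's inequality gives \eqref{ell}.

For \eqref{inc}, let $y<x$ and let $B$ be a Brownian motion started at $0$. By \eqref{FK} on $[y,x]$, the bound $W\geq0$ and the Cauchy--Schwarz inequality,
$$
\int|u(x)-u(y)|^pd\rho\leq e^{\lambda(x-y)}\,\E\Big(|B_{x-y}|^p\int\Omega(z)\Omega(z+B_{x-y})\,dz\Big)\leq e^{\lambda}\,\E|B_{x-y}|^p.
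$$

For \eqref{CM}, it is enough by the monotone class theorem to treat functions $F$ of $u|_{[a,b]}$, where $(a,b)$ contains the support of $h$. The Cameron--Martin formula states that, for Borel $\Psi\geq0$,
$$
\int\Psi(u)\,d\omega_{a,b}(u)=\int\Psi(u+h)\exp\Big(\int u\cdot h''-\frac12\int|h'|^2\Big)d\omega_{a,b}(u).
$$
Take for $\Psi$ the product of $F$ and the density in \eqref{FK}. The shift by $h$ leaves $u(a)$ and $u(b)$ unchanged, and it multiplies the exponential in \eqref{FK} by $\exp(-\int(W(u+h)-W(u)))$. This gives \eqref{CM}.
\end{proof}

\section{The Kolmogorov--Prokhorov method and the reduction to invariance and approximation}\label{s2}

In this section and in Subsection \ref{ss-inv}, $W$ is confining and $\rho=\rho_W$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\subsection{The Kolmogorov--Prokhorov method}

We use the following standard compactness criterion.

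\begin{theorem}[Kolmogorov, Prokhorov]\label{KP}
Let $(X_n)$ be random elements of $C(\R^2,\K)$, and let $p\geq1$ and $0<\theta\leq1$ satisfy $p\theta>2$. Suppose that for every square $Q\subset\R^2$ there is a constant $C$ such that, for all large $n$ and all $y,y'\in Q$ with $|y-y'|\leq1$,
$$\|X_n(y)\|_p\leq C,\qquad\|X_n(y)-X_n(y')\|_p\leq C|y-y'|^\theta.$$
Then a subsequence of $(X_n)$ converges in law in $C(\R^2,\K)$.
\end{theorem}

Tightness on each square is \cite[Theorem 1.4.7]{Ku}. It implies tightness on $\R^2$, and Prokhorov's theorem gives the subsequence.

\subsection{Reduction to invariance and approximation}

Call $K$ a \emph{finite rank structure} if it is a real-linear skew-symmetric operator on $L^2(\R,\K)$ whose range is a finite dimensional subspace of $\cD$. The next two propositions are proved in Section \ref{s3}.

\begin{proposition}[Invariance]\label{inv}
For every finite rank structure $K$, there is a continuous map $(t,u)\mapsto\Phi_t(u)$ from $\R\times\cC$ to $\cC$ such that each $\Phi_t$ preserves $\rho$ and
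$$\frac d{dt}\an{\Phi_t(u),\phi}=-\ell(\Phi_t(u),K\phi)\qquad\text{for all }\phi\in\cD.$$
\end{proposition}

\begin{proposition}[Approximation]\label{app}
There are finite rank structures $J_n$, $n\geq1$, such that
$$|J_n\phi-J\phi|_*\leq Cn^{-1/2}\|\phi\|_{H^{\kappa+3}}\qquad\text{for all $\phi\in\cD$ supported in }[-n,n].$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th2}]
On the probability space $(\cC,\rho)$, let $X_n(t)=\Phi_t(u)$, where $\Phi$ is the flow associated with $K=J_n$. Then $X_n$ is a random continuous function on $\R^2$, the law of $X_n(t)$ is $\rho$ for all $n$ and $t$, and
\begin{equation}\label{eqn}
\an{X_n(t)-X_n(t'),\phi}=-\int_{t'}^t\ell(X_n(\tau),J_n\phi)\,d\tau.
\end{equation}

\emph{Tightness.} Fix $\eta\geq0$ smooth, supported in $[-1,1]$ and of integral $1$. Given $|x|\leq n-1$, $0<\eps\leq1$ and a unit vector $e\in\K$, let $\phi(y)=\eps^{-1}\eta((y-x)/\eps)\,e$. By \eqref{inc}, for every $t$,
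$$\|\an{X_n(t),\phi}-e\cdot X_n(t,x)\|_p\leq C_p\eps^{1/2}.$$
The function $J\phi$ is supported in $[x-1,x+1]$, so $|J\phi|_*\leq C\|\phi\|_{H^{\kappa+2}}$. With Proposition \ref{app}, this gives $|J_n\phi|_*\leq C\|\phi\|_{H^{\kappa+3}}\leq C\eps^{-\kappa-7/2}$. By \eqref{eqn} and \eqref{ell},
$$\|\an{X_n(t)-X_n(t'),\phi}\|_p\leq C_p|t-t'|\,\eps^{-\kappa-7/2}.$$
For $0<|t-t'|\leq1$, choose $\eps=|t-t'|^{1/(\kappa+4)}$ and let $e$ run through an orthonormal basis of $\K$. The last two displays give
$$\|X_n(t,x)-X_n(t',x)\|_p\leq C_p|t-t'|^\theta,\qquad\theta=\frac1{2\kappa+8}.$$
The increments in $x$ are bounded by \eqref{inc}, and $\|X_n(t,x)\|_p$ is a finite constant. Theorem \ref{KP} therefore applies with any $p>2/\theta$, and along a subsequence $X_n$ converges in law to some $X$. Evaluation at time $t$ is continuous, so $X(t)$ has law $\rho$.

\emph{The equation.} For $t\in\R$ and $\phi\in\cD$, the functional
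$$\Lambda_{t,\phi}(Y)=\an{Y(t)-Y(0),\phi}+\int_0^t\ell(Y(\tau),J\phi)\,d\tau$$
is continuous on $C(\R^2,\K)$. By \eqref{eqn}, \eqref{ell} and Proposition \ref{app},
$$\E|\Lambda_{t,\phi}(X_n)|\leq C|t|\,|J\phi-J_n\phi|_*\longrightarrow0.$$
Hence $\Lambda_{t,\phi}(X)=0$ almost surely. For fixed $Y$ and $R$, the quantity $\Lambda_{t,\phi}(Y)$ is continuous in $t$ and, for the $H^{\kappa+2}$ norm, in $\phi$ supported in $[-R,R]$. By separability, almost surely $\Lambda_{t,\phi}(X)=0$ for all $t$ and $\phi$. This is the integrated form of \eqref{eqW}, and it implies \eqref{eqW} in $\cD'(\R^2)$.
\end{proof}

\section{Proofs of the invariance and approximation}\label{s3}

\subsection{Invariance}\label{ss-inv}

\begin{proof}[Proof of Proposition \ref{inv}]
Let $G$ be the range of $K$, with the scalar product of $L^2$ and the corresponding Lebesgue measure $dh$. All elements of $G$ are supported in one compact interval $I$. For $u\in\cC$, the function $E_u$ is $C^2$ on $G$, and its gradient $\nabla E_u(h)\in G$ is determined by
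\begin{equation}\label{grad}
\an{\nabla E_u(h),g}=\ell(u+h,g)\qquad\text{for }g\in G.
\end{equation}
Since $W\geq0$, we have $E_u(h)\geq\frac12\|h'\|_{L^2}^2-\an{u,h''}-\int_IW(u)$. As $\|h'\|_{L^2}$ is a norm on $G$, it follows that $E_u$ tends to $+\infty$ at infinity.

Consider the ordinary differential equation $\dot h=K\nabla E_u(h)$ in $G$. Since $K$ is skew-symmetric, $E_u$ is conserved and the vector field is divergence free. The flow $S^u_t$ is therefore global, and by Liouville's theorem it preserves $e^{-E_u(h)}dh$. Define
$$\Phi_t(u)=u+S^u_t(0).$$
This is continuous in $(t,u)$, by continuous dependence of solutions on parameters. Since $K\phi\in G$, skew-symmetry and \eqref{grad} give the equation in the statement. By \eqref{grad}, $\nabla E_u(h)$ depends only on $u+h$, so $\Phi_t(u+h)=u+S_t^u(h)$ for all $h\in G$. Consequently, for every $u$ and every Borel $F\geq0$, the quantity
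$$\overline F(u)=\int_GF(u+h)\,e^{-E_u(h)}\,dh$$
is unchanged when $F$ is replaced by $F\circ\Phi_t$.

It remains to see that $\overline F$ determines $\int F\,d\rho$. Let $\pi:\cC\to G$ be defined by $\an{\pi u,g}=\an{u,g}$ for $g\in G$, so that $\pi(u+h)=\pi u+h$ for $h\in G$. Let $\gamma$ be any probability density on $G$. Applying \eqref{CM} to the function $u\mapsto F(u)\gamma(\pi u-h)$ gives
$$\int F(u)\,\gamma(\pi u-h)\,d\rho(u)=\int F(u+h)\,\gamma(\pi u)\,e^{-E_u(h)}\,d\rho(u).$$
Integrating over $h\in G$, we obtain
$$\int F\,d\rho=\int\overline F(u)\,\gamma(\pi u)\,d\rho(u).$$
Hence $\int F\circ\Phi_t\,d\rho=\int F\,d\rho$.
\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Proposition \ref{app}]
Fix a real smooth function $\chi$, compactly supported in $(-\pi,\pi)$ and equal to $1$ on $[-1,1]$, and let $\chi_n(x)=\chi(x/n)$. Identify $(-\pi n,\pi n]$ with the circle $\R/2\pi n\Z$, and let $\Pi_n$ be the projection onto the Fourier modes $e^{i\xi x}$ with $\xi\in n^{-1}\Z$ and $|\xi|\leq n$. Set
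$$P_n\phi=\chi_n\Pi_n(\chi_n\phi),\qquad J_n=P_nJP_n.$$
The operator $P_n$ is symmetric and of finite rank, and its range consists of test functions supported in $[-\pi n,\pi n]$. So $J_n$ is a finite rank structure.

For each integer $k\geq0$, $P_n$ is bounded on $H^k$ uniformly in $n$. If $\phi$ is supported in $[-n,n]$, then $\phi-P_n\phi=\chi_n(1-\Pi_n)\phi$, and so
$$\|\phi-P_n\phi\|_{H^k}\leq C_kn^{-1}\|\phi\|_{H^{k+1}}.$$
In that case $J\phi$ is also supported in $[-n,n]$. Writing
$$J_n\phi-J\phi=P_nJ(P_n\phi-\phi)+(P_n-1)J\phi,$$
we get $\|J_n\phi-J\phi\|_{H^2}\leq Cn^{-1}\|\phi\|_{H^{\kappa+3}}$. The function $J_n\phi-J\phi$ is supported in $[-\pi n,\pi n]$, so the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

This completes the proof of Theorem \ref{th2}.

\subsection{Proof of Theorem \ref{th1}}

Write $f(z)=V'(|z|^2)z$, so that $\nabla W_0(z)=f(z)$ and $\nabla W_1(z)=f(z)+z$.

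\paragraph{The measure $e^{-H-M}du$.} Suppose that $J=ia+b\partial_x$ with $a,b\in\R$, where $a=0$ if $\K=\R$. Theorem \ref{th2} with $W=W_1$ provides a solution $Y$ of $\partial_tY=J(-\Delta Y+f(Y))+JY$ such that $Y(t)$ has law $\rho_{W_1}$ for every $t$. Then
$$X(t,x)=e^{-iat}\,Y(t,x-bt)$$
solves \eqref{eq}. The measure $\rho_{W_1}$ is invariant under translations. It is also invariant under rotations of $\K$, since $W_1$, and hence $\Omega$, is radial. So $X(t)$ has law $\rho_{W_1}$.

Appendix \ref{apx} shows that the only other equations \eqref{eq} which conserve the mass are linear with constant coefficients, and solves them explicitly. This proves the last sentence of the theorem. From now on $J$ is arbitrary.

\paragraph{The measure $e^{-H}du$.} If $W_0$ is confining, Theorem \ref{th2} with $W=W_0$ gives the result directly. This covers the case $V\to\infty$.

It also covers every bounded, non-decreasing, non-constant $V$. Indeed, let $w$ be the limit of $W_0$ at infinity, so that $W_0\leq w$ and $W_0(0)<w$. As $\dim\K\leq2$, there are test functions $\psi$ on $\K$, equal to $1$ on the unit ball, with $\int|\nabla\psi|^2$ arbitrarily small. For such a function $\int\frac12|\nabla\psi|^2+(W_0-w)\psi^2<0$, and so $\lambda<w$.

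\paragraph{The remaining potentials.} If $W_0$ is not confining, then by the above either $V$ is constant or $V'(r)<0$ for some $r>0$. In the first case, take for $X$ a Gaussian random constant. In the second, the set
$$U=\{(z,v)\in\K^2:\ |z|^2<r,\ \ |v|^2-V(|z|^2)<-V(r)\}$$
is open, bounded and non-empty. The equation $u''=f(u)$ conserves $|u'|^2-V(|u|^2)$, so a trajectory $(u,u')$ starting in $U$ cannot reach $|u|^2=r$, and it stays in $U$ for all $x\in\R$. By Liouville's theorem this flow preserves the uniform measure on $U$. If $(u(0),u'(0))$ is uniform in $U$, then $u$ is a $C^2$ function whose law is translation invariant, $u(x)$ has a density, and $X(t,x)=u(x)$ solves \eqref{eq}. \qed

\appendix

\section{Equations which conserve the mass}\label{apx}

\begin{lemma}
If \eqref{mass} holds, then $J$ is a differential operator with constant coefficients. Moreover, either $V'$ is constant or $J=ia+b\partial_x$ with $a,b\in\R$.
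\end{lemma}

\begin{proof}
By Peetre's theorem \cite{Pe}, a linear map $\cD\to\cD$ which does not enlarge supports is given on each bounded interval by a finite sum $\sum a_k(x)\partial_x^k$ with smooth coefficients.

Replace $u$ by $\eps u$ in \eqref{mass}, divide by $\eps^2$ and let $\eps\to0$. Since $\an{Ju,u}=0$, we get $\an{Ju,u''}=0$, and then also $\an{Ju,f(u)}=0$. Differentiate these two identities with respect to $u$. As $J$ is skew-symmetric and $Df(z)$ is symmetric, we find
$$(Ju)''=J(u''),\qquad J[f(u)]=Df(u)\,Ju\quad\text{in }\cD'.$$
The first relation says that $2a_{k-1}'+a_k''=0$ for all $k$. By descending induction the $a_k$ are constant. By skew-symmetry, $a_k$ is real for odd $k$ and purely imaginary for even $k$.

The second relation is local, so we may apply it to $u(x)=e^{\mu x}$ with $\mu\in\R\setminus\{0\}$. Let $g(y)=f(e^y)$. Then $Df(e^y)[e^y]=g'(y)$ and, in the complex case, $Df(e^y)[ie^y]=ig(y)$. With $y=\mu x$ we obtain
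$$\sum_{k\text{ odd}}\mu^ka_k\,(g^{(k)}-g')+\sum_{k\text{ even}}\mu^ka_k\,(g^{(k)}-g)=0\quad\text{in }\cD'.$$
Since $\mu$ is arbitrary, each term vanishes. Suppose that $a_k\neq0$ for some $k\geq2$. Then $g^{(k)}=g'$ or $g^{(k)}=g$, so $g$ is a combination of exponentials $e^{\zeta y}$, where each $\zeta$ is zero or a root of unity. In particular $\operatorname{Re}\zeta<1$ unless $\zeta=1$. But $e^{-y}g(y)=V'(e^{2y})$ is bounded as $y\to-\infty$. Hence only $\zeta=1$ occurs, and $V'$ is constant.
\end{proof}

It remains to treat the linear case. Let $V'\equiv c\geq0$ and $Je^{i\xi x}=iq(\xi)e^{i\xi x}$, with $q$ a real polynomial. Then $\rho_{W_1}$ is the Ornstein--Uhlenbeck measure, that is, the centered Gaussian measure with covariance $(1+c-\Delta)^{-1}$. Let $B$ be a two-sided complex Brownian motion with independent standard real and imaginary parts, and set
$$X(t,x)=\frac1{\sqrt{2\pi}}\int_\R\frac{e^{i\xi x+itq(\xi)(\xi^2+c)}}{\sqrt{1+c+\xi^2}}\,dB(\xi),$$
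taking the real part if $\K=\R$. For every $t$, $X(t)$ is centered Gaussian with the required covariance. The variance of $X(y)-X(y')$ is bounded by a constant times a positive power of $|y-y'|$, so $X$ has a continuous version on $\R^2$. This version solves \eqref{eq}, by the stochastic Fubini theorem.

\begin{remark}\label{counter}
Some hypothesis is necessary in the last sentence of Theorem \ref{th1}. Take $V=0$ and $J=i(2+\sin x)$, which satisfy the assumptions of \cite{CdS}. The measure $e^{-H-M}du$ has covariance $\Gamma=(1-\Delta)^{-1}$. Suppose that a solution $X$ had this law at all times. Differentiating $\E\big(\an{X(t),\phi}\an{X(t),\psi}\big)$ in $t$ gives $\Gamma\Delta J=J\Delta\Gamma$. Since $\Gamma\Delta=\Delta\Gamma=\Gamma-1$, the operator $J$ would commute with $\Gamma$, and hence with $\Delta$, which it does not.
\end{remark}

\end{document}
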